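\documentclass[preprint,11pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Nzero}{\mathbb N_0}

\begin{document}

\begin{frontmatter}

\title{Short Solutions to Two Problems of S\'ark\"ozy and S\'os on Additive Representation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r_1(A,n)$ and $r_2(A,n)$ count the ordered and the unordered representations of $n$ as a sum of two elements of a set $A\subseteq\Nzero$. Kuang and Wang recently settled two problems of S\'ark\"ozy and S\'os about these functions. We give short, self-contained proofs of both results.
\begin{itemize}
\item An infinite set $A$ with $r_2(A,2m+1)\ge r_2(A,2m)$ for all large $m$ has finite complement. Our proof replaces an iterated Ramsey argument by a pigeonhole argument on the gaps of the complement.
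\item There is a set $A$ for which $r_1(A,n)$ agrees with an unbounded nondecreasing function of size $O(\log\log n)$ for all but $O(x^{9/10})$ integers $n\le x$. This is slightly stronger than the result of Kuang and Wang.
\end{itemize}
\end{abstract}

\end{frontmatter}

\section{Introduction}

Write $\mathbb N=\{1,2,\ldots\}$ and $\Nzero=\mathbb N\cup\{0\}$. The additive representation functions of a set $A\subseteq\Nzero$ are
\begin{align*}
r_1(A,n)&=|\{(a,a')\in A^2:a+a'=n\}|,\\
r_2(A,n)&=|\{(a,a')\in A^2:a+a'=n,\ a\le a'\}|.
\end{align*}
A classical theme is that these functions cannot be too regular. For infinite $A$, neither is eventually constant, by results of Erd\H{o}s and Tur\'an~\cite{ET} and of Dirac~\cite{Dirac}. Erd\H{o}s, S\'ark\"ozy and S\'os~\cite{ESS4,ESS5} took up the question of monotonicity, and showed that an infinite set with $r_1(A,n)$ eventually nondecreasing has finite complement. For $r_2$, Balasubramanian~\cite{Bal} obtained the weaker conclusion that $A$ omits $O(\log N)$ integers up to $N$; see \cite{BG,CSST,Stumpf} for further work. S\'ark\"ozy and S\'os asked whether infinitely many integers can be omitted.

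\begin{problem}[S\'ark\"ozy--S\'os {\cite[Problem 3.1]{SS}}]\label{p1}
Can $r_2(A,n)$ be eventually nondecreasing when both $A$ and $\mathbb N\setminus A$ are infinite?
\end{problem}

Kuang and Wang~\cite{KW} showed in 2026 that it cannot, even if only every second inequality is assumed. Our main purpose is to give a simpler proof of their theorem.

\begin{theorem}[Kuang--Wang~\cite{KW}]\label{thm:monotonicity}
Suppose that $A\subseteq\Nzero$ is infinite, that $m_0\in\Nzero$, and that
\[
r_2(A,2m+1)\ge r_2(A,2m)\qquad(m\ge m_0).
\]
Then $A$ contains all but finitely many elements of $\Nzero$.
\end{theorem}

The second problem concerns approximation by a monotone function. In the spirit of the Erd\H{o}s--Fuchs theorem~\cite{EF}, Erd\H{o}s and S\'ark\"ozy~\cite{ES} proved that $r_1(A,n)=f(n)+o(f(n)^{1/2})$ is impossible when $f$ is eventually nondecreasing, tends to infinity, and is $o(n/(\log n)^2)$.

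\begin{problem}[S\'ark\"ozy--S\'os {\cite[Problem 3.3]{SS}}]\label{p2}
For some such $f$ and some $A$, can this approximation hold along a set of integers $n$ of density $1$?
\end{problem}

Kuang and Wang~\cite[Theorem 1.4]{KW} constructed an infinite set $A$ and an unbounded nondecreasing function $f(n)=O(\log\log n)$ such that $|r_1(A,n)-f(n)|=1$ for all but $O(x^{15/16}(\log\log x)^2)$ integers $n\le x$. A change in their construction shortens the proof and gives an exact formula.

\begin{theorem}\label{thm:density}
There are an infinite set $A\subseteq\Nzero$ and a nondecreasing function $g\colon\mathbb N\to\Nzero$, with $g(n)\to\infty$ and $g(n)=O(\log\log n)$, such that
\[
|\{1\le n\le x:r_1(A,n)\ne g(n)\}|=O(x^{9/10}).
\]
\end{theorem}

Taking $f=g+1$ recovers the result of Kuang and Wang, and so answers Problem~\ref{p2} affirmatively.

\subsection{Proof overview}

We outline the two arguments and indicate what they take from earlier work. No outside result is used in the proofs.

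\medskip
\noindent\textbf{Proof sketch of Theorem~\ref{thm:monotonicity}.}
We start from two properties of $B=\Nzero\setminus A$ found by Kuang and Wang \cite[Lemma 2.2 and Corollary 2.4]{KW}. The set $B$ has boundedly many elements in each interval $(x,2x]$, and $x+y+1\in B+B$ whenever $x<y$ are large elements of $B$ of equal parity. The first property comes from iterating a generating-function inequality under $q\mapsto\sqrt q$, a method used in \cite{KW} and earlier in \cite{BG}. We shorten this step by stopping at a crude power bound, which makes the logarithmic estimate of \cite[Lemma 2.1]{KW} unnecessary.

The main simplification comes next. To show that the two properties force $B$ to be finite, Kuang and Wang colour $B$, apply the infinite Ramsey theorem, and iterate along nested infinite subsequences. We instead choose finitely many elements $x_1<\cdots<x_N<y$ of $B$, \emph{each followed by a long gap}, and write $x_i+y+1=u_i+v_i$ with $u_i\le v_i$ in $B$. The gap after $y$ confines every $v_i$ to $(y/2,y]$, so many of the $v_i$ coincide. Hence a single shift $h\ge1$ moves many of the $x_i$ into $B$. This shift must clear the gap after the largest of them, so it sends all the others into $(h,2h]$, where there is no room for them.

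\medskip
\noindent\textbf{Proof sketch of Theorem~\ref{thm:density}.}
Splitting the binary digit positions into two classes gives two sets $X^0,X^1$ such that every $n\ge0$ is uniquely a sum of an element of $X^0$ and an element of $X^1$. Digit decompositions of this type are a standard way to prescribe values of representation functions; see, for instance, \cite{FKNS}. We use the infinite family of periodic splittings from \cite{KW}, together with its distinction between complementary and noncomplementary labels. The difference is that we \emph{translate} the $i$th pair of sets by a large number $T_i$, whereas Kuang and Wang delete the elements below a threshold. The translated pair represents exactly the integers $n\ge2T_i$, so no exceptions arise from deleted elements. All other sums form a thin set, which we count without tracking carries.

\medskip
\noindent\textbf{Notation.}
We write $X+Y=\{x+y:x\in X,\ y\in Y\}$ and $t+X=\{t\}+X$, and $\mathbf 1_U$ is the indicator function of $U$. In Section~\ref{sec:monotonicity}, constants may depend on $A$ and $m_0$. In Section~\ref{sec:density}, they are absolute.

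\section{Proof of Theorem~\ref{thm:monotonicity}}\label{sec:monotonicity}

Let $A$ and $m_0$ be as in the theorem, and put $B=\Nzero\setminus A$. For $|q|<1$, set
\[
F(q)=\sum_{a\in A}q^a,\qquad G(q)=\sum_{b\in B}q^b=\frac1{1-q}-F(q).
\]
We begin with the sparsity of $B$.

\begin{lemma}\label{lem:sparse}
For some $M\in\mathbb N$, we have $|B\cap(x,2x]|\le M$ for all real $x\ge1$.
\end{lemma}

\begin{proof}
Let $0<q<1$. Taking the odd and even parts of $2\sum_n r_2(A,n)q^n=F(q)^2+F(q^2)$ gives
\[
4\sum_{m\ge0}\bigl(r_2(A,2m+1)-r_2(A,2m)\bigr)q^{2m+1}
=(1-q)F(q)^2-(1+q)F(-q)^2-2qF(q^2).
\]
By hypothesis, the left side is bounded below independently of $q$. Since $F(-q)^2\ge0$ and $(1-q)F(q^2)\le1$, there is a constant $C>0$ such that
\begin{equation}\label{eq:F}
(1+q)F(q^2)\le(1-q)F(q)^2+C.
\end{equation}
In terms of $G$, this reads $2G(q)-(1+q)G(q^2)\le(1-q)G(q)^2+C$. Hence
\begin{equation}\label{eq:G}
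2\bigl(G(q)-G(q^2)\bigr)\le(1-q)G(q)^2+C.
\end{equation}
Put $q_k=\exp(-2^{-k})$, so that $q_k^2=q_{k-1}$ and $1-q_k\le2^{-k}$. Write $\alpha_k=(1-q_k)F(q_k)>0$ and $g_k=G(q_k)$.

As $A$ is infinite, $F(q_k)\to\infty$. So for $q=q_k$ with $k$ large, $C$ is at most a third of the left side of \eqref{eq:F}. Multiplying \eqref{eq:F} by $1-q_k$ then gives $\alpha_k^2\ge\frac23\alpha_{k-1}$, that is, $\frac32\alpha_k\ge(\frac32\alpha_{k-1})^{1/2}$. Repeated square roots of a positive number tend to $1$, so $\liminf\alpha_k\ge\frac23$.

Thus $(1-q_k)g_k=1-\alpha_k\le\frac12$ for large $k$, and \eqref{eq:G} gives $2(g_k-g_{k-1})\le\frac12g_k+C$. Equivalently, $g_k+2C\le\frac43(g_{k-1}+2C)$. Therefore $g_k=O((4/3)^k)$ and $(1-q_k)g_k^2=O((8/9)^k)$. Using \eqref{eq:G} once more, we obtain
\[
\sum_{b\in B}q_k^b(1-q_k^b)=g_k-g_{k-1}=O(1)\qquad(k\ge1).
\]
Given $x\ge1$, choose $k$ with $2^{k-1}\le x<2^k$. All terms of this sum are nonnegative, and those with $b\in(x,2x]$ are at least $e^{-2}(1-e^{-1/2})$. Their number is therefore bounded.
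\end{proof}

The second property of $B$ follows from a direct count.

\begin{lemma}\label{lem:successor}
If $x,y\in B$ have the same parity and $m_0\le x<y$, then $x+y+1\in B+B$.
\end{lemma}

\begin{proof}
Write $x+y=2m$, so that $m\ge m_0$, and let $s=|B\cap[0,2m]|$. For $n\in\{2m,2m+1\}$, the $m+1$ sets $\{j,n-j\}$ with $0\le j\le m$ partition $\{0,\ldots,n\}$, and $r_2(A,n)$ counts those that avoid $B$. For $n=2m$, at most $s-1$ of them meet $B$, because $\{x,y\}$ is one of them. If $2m+1\notin B+B$, then for $n=2m+1$ none of them contains two elements of $B$, so at least $s$ of them meet $B$. This gives $r_2(A,2m+1)<r_2(A,2m)$, contrary to the hypothesis.
\end{proof}

We now apply the pigeonhole principle to elements that precede long gaps.

\begin{proof}[Proof of Theorem~\ref{thm:monotonicity}]
Suppose that $B$ is infinite. For $b\in B$, let $\gamma(b)$ be the distance from $b$ to the next element of $B$. Lemma~\ref{lem:sparse} shows that $\gamma$ is unbounded, so it is unbounded on the even or on the odd elements of $B$. With $N=M(M+1)+1$, we can therefore choose successively elements $m_0<x_1<\cdots<x_{N+1}$ of $B$, all of one parity, such that
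\begin{equation}\label{eq:gaps}
\gamma(x_j)>x_{j-1}+1\qquad(2\le j\le N+1).
\end{equation}
Put $y=x_{N+1}$. For each $i\le N$, Lemma~\ref{lem:successor} provides $u_i\le v_i$ in $B$ with $u_i+v_i=x_i+y+1$. By \eqref{eq:gaps},
\[
y/2<v_i\le y+x_N+1<y+\gamma(y).
\]
Hence $v_i$ lies in $B\cap(y/2,y]$, a set with at most $M$ elements. Since $N>M(M+1)$, there is a set $I$ of $M+2$ indices on which $v_i$ takes a single value $v$. Put $h=y+1-v$. Then $h\ge1$, and
\[
x_i+h=u_i\in B\qquad(i\in I).
\]
For $j=\max I$, this forces $h\ge\gamma(x_j)>x_{j-1}$. The other $M+1$ indices $i\in I$ thus satisfy $0<x_i<h$, and the corresponding numbers $x_i+h$ are $M+1$ distinct elements of $B\cap(h,2h]$. This contradicts Lemma~\ref{lem:sparse}.
\end{proof}

\section{Proof of Theorem~\ref{thm:density}}\label{sec:density}

A \emph{label} is a pair $(i,\sigma)$ with $i\in\mathbb N$ and $\sigma\in\{0,1\}$. Its \emph{complementary} label is $(i,1-\sigma)$. Let $U_i^\sigma$ consist of those $j\in\Nzero$ whose binary digit of weight $2^{i-1}$ equals $\sigma$. Let $X_i^\sigma$ be the set of finite sums of distinct powers $2^j$ with $j\in U_i^\sigma$, including the empty sum $0$. Define
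\[
T_i=2^{4^i},\qquad A_i^\sigma=T_i+X_i^\sigma,\qquad A=\bigcup_{(i,\sigma)}A_i^\sigma.
\]
The exceptional set $E$ is the union of the sumsets $A_i^\sigma+A_k^\tau$ over all pairs of labels that are not complementary, including pairs of equal labels.

\begin{lemma}\label{lem:thin}
The set $E$ satisfies $|E\cap[1,x]|=O(x^{9/10})$.
\end{lemma}

\begin{proof}
For $x\ge T_1$, let $\ell$ be the largest index with $T_\ell\le x$, so that $4^\ell\le\log_2x$. Let $m$ be the least multiple of $2^\ell$ exceeding $\log_2x$. Then $m\le\log_2x+\sqrt{\log_2x}$.

Only the pairs of labels $(i,\sigma),(k,\tau)$ with $i,k\le\ell$ can contribute to $E\cap[1,x]$, and there are at most $4\ell^2$ of these. Fix one that is not complementary. Every element of $A_i^\sigma+A_k^\tau$ up to $x$ has the form
\[
T_i+T_k+\sum_{j=0}^{m-1}e_j2^j,
\qquad e_j\in\{0,\ldots,c_j\},
\qquad c_j=\mathbf 1_{U_i^\sigma}(j)+\mathbf 1_{U_k^\tau}(j).
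\]
So there are at most $\prod_{j<m}(c_j+1)$ such elements. Recall that $2^\ell$ divides $m$. If $i\ne k$, each of the four patterns of membership in $U_i^\sigma$ and $U_k^\tau$ occurs for exactly $m/4$ values of $j<m$, and the product equals $(3\cdot2\cdot2\cdot1)^{m/4}=12^{m/4}$. If $i=k$, then $\sigma=\tau$, and the product equals $3^{m/2}\le12^{m/4}$. Consequently
\[
|E\cap[1,x]|\le4\ell^2\,12^{m/4}\le x^{\theta+o(1)},\qquad\theta=\tfrac14\log_212.
\]
Since $12^5<2^{18}$, we have $\theta<9/10$.
\end{proof}

It remains to count the representations of an integer outside $E$.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The set $A$ is infinite. The function $g(n)=2\,|\{i\in\mathbb N:2T_i\le n\}|$ is nondecreasing, tends to infinity, and is $O(\log\log n)$. By Lemma~\ref{lem:thin}, it suffices to prove that $r_1(A,n)=g(n)$ for $n\in\mathbb N\setminus E$.

Fix such an $n$, and suppose that $n=a+b$ with $a,b\in A$. If $a\in A_i^\sigma$ and $b\in A_k^\tau$, then the two labels are complementary, since $n\notin E$. A label has only one complementary label, so $(a,b)$ belongs to exactly one of the sets $A_i^\sigma\times A_i^{1-\sigma}$. Conversely, $U_i^0$ and $U_i^1$ partition $\Nzero$. By uniqueness of binary expansions, the set $A_i^\sigma\times A_i^{1-\sigma}$ therefore contains exactly one pair with sum $n$ if $n\ge2T_i$, and none otherwise. Summing over all labels gives $r_1(A,n)=g(n)$.
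\end{proof}

\end{document}
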